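\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{eg}{Example}[section]

\begin{document}

\title{Feynman Graph Integrals, Partial Fractions\\ and Almost Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Si Li's theorem that heat kernel graph integrals on
elliptic curves converge to almost modular forms. A partial fraction identity
expresses each graph integral through finitely many Taylor coefficients of smooth
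functions, and the polynomial dependence on $1/\im\tau$ follows from the chain rule.
\end{abstract}

\section{Introduction}

The amplitudes $F_g$ of topological string theory depend non-holomorphically on the
complex structure of the target \cite{BCOV}. For an elliptic curve they are sums of
Feynman graph integrals, and this dependence is described by almost modular forms
\cite{Dijkgraaf,CL}. As in \cite{Li}, which adapts the notion of \cite{KZ}, a
function $f$ on the upper half-plane $\mathcal H$ is called an \emph{almost modular
form} of weight $k$ if
$$
 f\left(\frac{A\tau+B}{C\tau+D}\right)=(C\tau+D)^kf(\tau)\quad\text{for all }
 \begin{pmatrix}A&B\\C&D\end{pmatrix}\in SL(2,\Z),
$$
and $f$ is a polynomial in $1/\im\tau$ whose coefficients are holomorphic on
$\mathcal H$.

To a finite graph $\Gamma$ with edge set $E(\Gamma)$, Li attached an integral
$W_\Gamma$, defined by removing the cutoffs from a heat kernel regularization (see
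section \ref{sec-graph}). He proved the following.

\begin{thm}[\cite{Li}]\label{main}
The limit defining $W_\Gamma$ exists, and it is an almost modular form of weight
$2|E(\Gamma)|$.
\end{thm}

We give a new proof, which also covers Li's extension to graphs with holomorphic
derivatives on the edges (Corollary \ref{cor-main}). Multiple edges and self-loops
need no separate treatment.

In \cite{Li}, convergence rests on estimates in the Schwinger parameters for the
determinant and the inverse of the graph Laplacian. A second singular limit then
computes $\pa_{\bar\tau}W_\Gamma$, and the theorem follows by induction on the
graph. Wang \cite{Wang} extended the convergence to $\C^d$ by compactifying the
space of Schwinger parameters. Li and Zhou \cite{LZ} proved almost modularity for a
different regularization, of principal value type, which can be evaluated by
iterated residues \cite{LZ2,Yang}. That the heat kernel and principal value
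regularizations agree is a recent theorem of Wang and Yan \cite{WY}, proved on
real-analytic K\"ahler manifolds by means of wonderful compactifications.

We use none of these results. The regularized integral is the pairing of a derivative
of a narrow Gaussian with a function $G(x)$, which is the graph integral of a kernel
with only a \emph{simple} pole, shifted by $x_e$ on the edge $e$. Partial fractions
show that $G$ is, near $x=0$, a sum of smooth functions divided by products of linear
forms. By rotation invariance, the pairing converges to a combination of holomorphic
derivatives of the numerators at $0$. In the coordinates $x_e=a_e+b_e\tau$ the
numerators are holomorphic in $\tau$, so $1/\im\tau$ enters only through the chain
rule. Thus one formula, \eqref{formula}, gives both the convergence and the
polynomial dependence. We do not need the holomorphic anomaly equations of
\cite{Li,LZ2}, and we do not rederive them.

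The separate ingredients have precedents. Shifts on the edges serve as generating
parameters in \cite{BGKWY}. Partial fractions for hyperplane arrangements are
classical \cite{BV}, and have been applied to Feynman graphs in momentum space
\cite{BK,DG}. Our simple pole kernel is the Kronecker--Eisenstein series of weight
one, which also appears in \cite{LZ2}; its holomorphy in $\tau$ at fixed $(a,b)$ is
well known \cite[Appendix A.3]{SST}. Combining Taylor's formula with rotations is
standard for principal values, see \cite[\S2.1]{LZ}. The idea of localizing to $\C$
and the scaling argument for modularity are taken from \cite{Li}.

Section 2 writes the propagator in terms of the simple pole kernel. Section 3 proves
convergence, section 4 modularity, and section 5 the polynomial dependence on
$1/\im\tau$. The two appendices prove the three calculus lemmas used along the way.

\section{BCOV propagator on the elliptic curve}

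For $\tau\in\mathcal H$ put $y=\im\tau$, $\Lambda_\tau=\Z+\Z\tau$ and
$E_\tau=\C/\Lambda_\tau$. We write $\pa=\pa/\pa z$, and $d^2z$ for Lebesgue measure.
The heat kernels of $\C$ and $E_\tau$ are
$$
 g_t(z)=\frac1{4\pi t}e^{-|z|^2/4t},\qquad
 K_t(z)=\sum_{\lambda\in\Lambda_\tau}g_t(z+\lambda).
$$

\begin{dfn}
For $0<\epsilon<L<\infty$ and $0<s\leq\infty$, the \textbf{BCOV propagator}
$P_{\epsilon,L}$ and the \textbf{simple pole kernel} $Z_s$ are
$$
 P_{\epsilon,L}(z)=\int_\epsilon^L\pa^2K_t(z)\,dt,\qquad
 Z_s(z)=\int_0^s\pa K_t(z)\,dt,
$$
the latter for $z\notin\Lambda_\tau$.
\end{dfn}

To compare different values of $\tau$, we write every complex variable as
$z=a+b\tau$ and call $(a,b)\in\R^2$ its \emph{lattice coordinates}. They identify
$E_\tau$ with $\R^2/\Z^2$ and $d^2z/y$ with $da\,db$.

\begin{dfn}
Let $U\subset\R^{2m}$ be open. A function $f_s$ of $m$ complex variables, depending
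on $\tau\in\mathcal H$ and $s\in(0,\infty]$, is \textbf{regular} on $U$ if, in
lattice coordinates $u\in U$,
\begin{itemize}
\item[(i)] its derivatives of all orders $\geq0$ in $(u,\tau,\bar\tau)$ exist and are
continuous on $U\times\mathcal H\times(0,\infty]$;
\item[(ii)] $f_\infty$ is holomorphic in $\tau$ for each fixed $u$.
\end{itemize}
\end{dfn}

Smooth functions of $u$ alone are regular, and so are products of regular functions.
Substituting integer linear combinations for the variables preserves regularity,
because in lattice coordinates such a substitution does not involve $\tau$.

\begin{lem}\label{kernel}
We have $\int_0^\infty\|\pa K_t\|_{L^1(E_\tau)}\,dt<\infty$, so
$\|Z_s\|_{L^1(E_\tau)}$ is bounded in $s$. The function $Z_s$ is regular on
$\R^2\setminus\Z^2$, and $zZ_s(z)$ extends to a regular function on the square
$|a|,|b|<1$.
\end{lem}

These standard facts are checked in Appendix \ref{app-kernel}. The next lemma moves
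all the derivatives of the propagator onto a Gaussian.

\begin{lem}\label{smoothing}
For every $n\geq0$,
$$
 \pa^nP_{\epsilon,L}(z)=\int_\C\left(\frac{\bar x}{4\epsilon}\right)^{n+1}
 g_\epsilon(x)\,Z_{L-\epsilon}(z+x)\,d^2x.
$$
\end{lem}

\begin{proof}
Apply $\pa^{n+2}$ to the semigroup law
$K_{\epsilon+t}(z)=\int_\C g_\epsilon(x)K_t(z+x)\,d^2x$, and integrate by parts
$n+1$ times, using $(-\pa_x)^{n+1}g_\epsilon=(\bar x/4\epsilon)^{n+1}g_\epsilon$.
Then integrate over $0<t<L-\epsilon$. Fubini's theorem applies by Lemma \ref{kernel}.
\end{proof}

\section{Feynman graph integral}\label{sec-graph}

Let $\Gamma$ be a finite directed graph with vertex set $V$, edge set $E$, and head
and tail maps $h,t:E\to V$. A \emph{decoration} $n$ assigns an integer $n_e\geq0$ to
each edge; we omit it from the notation when it is zero. For variables
$(z_v)_{v\in V}$ we put $z_e=z_{h(e)}-z_{t(e)}$, which is $0$ on a self-loop. The
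regularized graph integral is
$$
 W_{(\Gamma,n)}(P_{\epsilon,L})=\int_{E_\tau^V}\prod_{v\in V}\frac{d^2z_v}{y}\,
 \prod_{e\in E}(\pa^{n_e}P_{\epsilon,L})(z_e).
$$

For $x\in\C^E$, with Lebesgue measure $dx$, define
$$
 G_s(x)=\int_{E_\tau^V}\prod_{v\in V}\frac{d^2z_v}{y}\,\prod_{e\in E}Z_s(z_e+x_e),
 \qquad
 \mu_\epsilon(x)=\prod_{e\in E}\left(\frac{\bar x_e}{4\epsilon}\right)^{n_e+1}
 g_\epsilon(x_e).
$$
Integrating absolute values over $x\in E_\tau^E$ first, we see that $G_s$ is defined
almost everywhere, is periodic, and has $L^1(E_\tau^E)$-norm at most
$\|Z_s\|_{L^1}^{|E|}$. This is bounded in $s$. Lemma \ref{smoothing} and Fubini's
theorem give
\begin{equation}\label{average}
 W_{(\Gamma,n)}(P_{\epsilon,L})=\int_{\C^E}\mu_\epsilon(x)\,G_{L-\epsilon}(x)\,dx.
\end{equation}

Since $\mu_\epsilon$ concentrates at the origin, we study $G_s$ there. By a
\emph{simple denominator} we mean a product, possibly empty, of linearly independent
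linear forms in the $x_e$ with integer coefficients.

\begin{lem}\label{local}
There are a neighborhood $X$ of $0$ in $(\R^2)^E$, finitely many functions
$\phi_{j,s}$ regular on $X$, and simple denominators $R_j$ independent of $\tau$ and
$s$, such that for all $\tau$ and $s$
$$
 G_s(x)=\sum_j\frac{\phi_{j,s}(x)}{R_j(x)}\qquad\text{almost everywhere on }X.
$$
\end{lem}

\begin{proof}
We work in lattice coordinates, so that no choice depends on $\tau$. Given a point
$p\in(\R^2/\Z^2)^V$, write $z_v=p_v+w_v$ and let
$S=\{e\in E\mid p_{h(e)}=p_{t(e)}\}$. By Lemma \ref{kernel}, for $(w,x)$ in a
neighborhood $U_p\times X_p$ of $0$,
$$
 \prod_{e\in E}Z_s(z_e+x_e)=\frac{\Psi_s(w,x)}{\prod_{e\in S}(w_e+x_e)}
 \qquad\text{with $\Psi_s$ regular}.
$$
Finitely many of the sets $p+U_p$ cover $(\R^2/\Z^2)^V$. Let $X$ be the intersection
of the corresponding $X_p$. A smooth partition of unity subordinate to this cover
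writes $G_s$ on $X$ as a finite sum of integrals
\begin{equation}\label{flat}
 \int_{\C^V}\prod_{v\in V}\frac{d^2w_v}{y}\,
 \frac{\Phi_s(w,x)}{\prod_{e\in S}(w_e+x_e)},
\end{equation}
where $\Phi_s$ is regular on $(\R^2)^V\times X$ and vanishes for $w$ outside a fixed
compact subset of $(\R^2)^V$. Each of these has the required form, by the partial
fraction expansion of Lemma \ref{fractions}.
\end{proof}

\begin{prop}\label{limit}
The limit of $W_{(\Gamma,n)}(P_{\epsilon,L})$ as $(\epsilon,L)\to(0,\infty)$ exists.
Denoting it by $W_{(\Gamma,n)}$, we have
\begin{equation}\label{formula}
 W_{(\Gamma,n)}=\sum_j(D_j\phi_{j,\infty})(0),
\end{equation}
where each $D_j$ is a polynomial in the holomorphic derivatives $\pa/\pa x_e$, with
constant coefficients independent of $\tau$.
\end{prop}

\begin{proof}
Fix $\tau$ and a closed ball $B\subset\C^E$ centered at $0$ whose points have lattice
coordinates in $X$. Outside $B$ we have
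$|\mu_\epsilon(x)|\leq C\sqrt\epsilon\,e^{-|x|^2/8}$ for $\epsilon\leq1$. As $G_s$ is
periodic and bounded in $L^1$, this region contributes $O(\sqrt\epsilon)$ to
\eqref{average}. On $B$ we insert Lemma \ref{local} and apply Lemma \ref{gauss} to
each term. By (i), each derivative of $\phi_{j,s}$ is bounded on $B$ uniformly in
$s\in[1,\infty]$. Hence, uniformly in $L\geq2$,
$$
 W_{(\Gamma,n)}(P_{\epsilon,L})=\sum_j(D_j\phi_{j,L-\epsilon})(0)+O(\sqrt\epsilon),
$$
where $D_j$ is the operator $D_{R_j}$ of Lemma \ref{gauss}. By (i) again,
$(D_j\phi_{j,s})(0)$ is continuous in $s\in(0,\infty]$, which proves \eqref{formula}.
\end{proof}

The last display also shows that we get the same value by letting $\epsilon\to0$
first and $L\to\infty$ afterwards.

\section{Modularity}

\begin{prop}\label{modular}
$W_{(\Gamma,n)}$ transforms under $SL(2,\Z)$ with weight $k=\sum_{e\in E}(n_e+2)$.
\end{prop}

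\begin{proof}
We follow \cite{Li}. Let $\tau'=\frac{A\tau+B}{C\tau+D}$ and $c=C\tau+D$, and mark
the dependence on $\tau$ by a superscript. Since $c\Lambda_{\tau'}=\Lambda_\tau$, we
have $K^{\tau'}_t(z)=|c|^2K^\tau_{|c|^2t}(cz)$, and therefore
$$
 (\pa^mP^{\tau'}_{\epsilon,L})(z)=c^{m+2}\,
 (\pa^mP^{\tau}_{|c|^2\epsilon,|c|^2L})(cz).
$$
Multiplication by $c$ is an isomorphism $E_{\tau'}\to E_\tau$ preserving the
invariant measures of total mass one. Thus
$W_{(\Gamma,n)}(P^{\tau'}_{\epsilon,L})
=c^k\,W_{(\Gamma,n)}(P^\tau_{|c|^2\epsilon,|c|^2L})$, and we pass to the limit by
Proposition \ref{limit}.
\end{proof}

\section{Anti-holomorphic dependence}

\begin{prop}\label{polynomial}
$W_{(\Gamma,n)}$ is a polynomial in $1/\im\tau$ with coefficients holomorphic on
$\mathcal H$.
\end{prop}

\begin{proof}
In the lattice coordinates $x_e=a_e+b_e\tau$, the chain rule and
$\bar\tau=\tau-2iy$ give
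$$
 \frac{\pa}{\pa x_e}=\frac{\pa_{b_e}-\bar\tau\,\pa_{a_e}}{\tau-\bar\tau}
 =\pa_{a_e}+\frac1{2iy}\left(\pa_{b_e}-\tau\,\pa_{a_e}\right).
$$
So \eqref{formula} is a finite linear combination, with coefficients in
$\C[\tau,1/y]$, of derivatives of the $\phi_{j,\infty}$ in $(a,b)$ at $a=b=0$. These
derivatives are holomorphic in $\tau$ by (ii), since $\pa_{\bar\tau}$, taken at fixed
$(a,b)$, commutes with $\pa_{a_e}$ and $\pa_{b_e}$.
\end{proof}

Propositions \ref{limit}, \ref{modular} and \ref{polynomial} together give the
following statement, whose case $n=0$ is Theorem \ref{main}.

\begin{cor}\label{cor-main}
Every decorated graph $(\Gamma,n)$ has a convergent graph integral $W_{(\Gamma,n)}$,
which is almost modular of weight $\sum_{e\in E}(n_e+2)$.
\end{cor}

\begin{eg}
For a single undecorated self-loop, $G_s=Z_s$. We may take $R=x$ and
$\phi_s=xZ_s(x)$, and then $D_R=\frac12\pa_x^2$. In terms of the Weierstrass function
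$\zeta(x)=1/x+O(x^3)$ and the Eisenstein series $E_2$, one has the classical formula
$$
 Z_\infty(x)=-\frac1{4\pi}\Big(\zeta(x)-\frac{\pi^2}3E_2(\tau)\,x+2\pi i\,b\Big),
 \qquad x=a+b\tau .
$$
Since $\pa_xb=1/(2iy)$, formula \eqref{formula} gives
$W_\Gamma=\frac{\pi}{12}\big(E_2(\tau)-\frac3{\pi y}\big)$, a multiple of the modular
completion of $E_2$.
\end{eg}

\appendix

\section{The simple pole kernel}\label{app-kernel}

\begin{proof}[Proof of Lemma \ref{kernel}]
By Poisson summation,
\begin{equation}\label{poisson}
 \pa K_t(a+b\tau)=\frac{\pi}{y^2}\sum_{(p,q)\in\Z^2\setminus\{0\}}(q-p\bar\tau)\,
 e^{-4\pi^2t|q-p\tau|^2/y^2}\,e^{2\pi i(pa+qb)}.
\end{equation}
Hence $\pa K_t$ and each of its derivatives in $(a,b,\tau,\bar\tau)$ decay
exponentially as $t\to\infty$, uniformly in $(a,b)$ and locally uniformly in $\tau$.
Together with $\|\pa K_t\|_{L^1(E_\tau)}\leq\|\pa g_t\|_{L^1(\C)}=O(t^{-1/2})$, this
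proves the first assertion.

For $t\leq1$ we use the series $\pa K_t(z)=\sum_\lambda\pa g_t(z+\lambda)$ instead.
On a compact set of $(a,b,\tau)$, the terms for which $z+\lambda$ does not vanish sum
to a function all of whose derivatives are $O(e^{-\delta/t})$, for some $\delta>0$.
So condition (i) holds for $Z_s$ on $\R^2\setminus\Z^2$, and for
$Z_s-\int_0^\sigma\pa g_t\,dt$ on the square $|a|,|b|<1$, where $\sigma=\min(s,1)$.
For the omitted term we have
$$
 z\int_0^\sigma\pa g_t(z)\,dt=-\frac1{4\pi}\int_0^\sigma\frac{d}{dt}
 e^{-|z|^2/4t}\,dt=-\frac1{4\pi}e^{-|z|^2/4\sigma}\qquad(z\neq0).
$$
Thus $zZ_s$ extends to a function satisfying (i) on the square.

Integrating \eqref{poisson} over $t$, we find that the Fourier coefficients of
$Z_\infty\in L^1(\R^2/\Z^2)$ are $\frac1{4\pi(q-p\tau)}$ for $(p,q)\neq0$, and $0$
for $(p,q)=0$. They are holomorphic in $\tau$. By (i), $Z_\infty$ and its first
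derivatives in $\tau,\bar\tau$ are $O\big((a^2+b^2)^{-1/2}\big)$ near the origin,
locally uniformly in $\tau$. So the Fourier coefficients can be differentiated under
the integral sign, and those of $\pa_{\bar\tau}Z_\infty$ all vanish. This proves (ii)
for $Z_\infty$, and by continuity for $zZ_\infty$.
\end{proof}

\section{Graph integrals on $\C$}

We keep the notation of section \ref{sec-graph}. Cycles and forests refer to the
underlying undirected graph; a self-loop is a cycle, and so is a pair of parallel
edges.

\begin{lem}\label{fractions}
Let $S\subset E$, and let $\Phi_s$ be as in \eqref{flat}. For $x$ outside finitely
many hyperplanes, the integral \eqref{flat} equals $\sum_T\phi_{T,s}(x)/R_T(x)$. Here
$T$ runs over the maximal forests in $S$, each $\phi_{T,s}$ is regular on $X$, and
each $R_T$ is a simple denominator depending only on $S$ and $T$.
\end{lem}

\begin{proof}
Put $\eta_e=w_e+x_e$. For a cycle $C\subset S$ with a chosen direction, let
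$x_C=\sum_{e\in C}\pm x_e$, with the sign $+$ when $e$ points along $C$. The $w_e$
cancel around $C$, so
\begin{equation}\label{cycle}
 x_C=\sum_{e\in C}\pm\eta_e.
\end{equation}
For a maximal forest $T$ and $e\in S\setminus T$, let $C(T,e)$ be the unique cycle in
$T\cup\{e\}$, directed along $e$, and put $R_T=\prod_{e\in S\setminus T}x_{C(T,e)}$.
For $e\in S\setminus T$, the variable $x_e$ occurs in the factor $x_{C(T,e)}$ and in
no other, so $R_T$ is a simple denominator.

Choose a root in each component of the graph $(V,T)$. For fixed $x$, the $w_r$ at the
roots and the $\eta_e$ with $e\in T$ are coordinates on $\C^V$, since
$w_v=w_r+\sum\pm(\eta_e-x_e)$, summed along the path in $T$ from the root $r$ to $v$.
This change of variables and its inverse have integer coefficients, so it preserves
volume and regularity.

Now suppose that $x_C\neq0$ for all cycles $C$. We claim that
\begin{equation}\label{pf}
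 \prod_{e\in S}\frac1{\eta_e}=\sum_T\frac1{R_T(x)}\prod_{e\in T}\frac1{\eta_e}.
\end{equation}
If $S$ contains a cycle $C$, multiply the left side by
$1=\sum_{e\in C}\pm\eta_e/x_C$. Each resulting term has lost one edge of $C$, which
does not change the connected components. Repeating this until no cycles remain, we
obtain \eqref{pf} with some coefficients $c_T$, independent of $w$, in place of
$1/R_T$. Clearing denominators gives the polynomial identity
$1=\sum_Tc_T\prod_{e\in S\setminus T}\eta_e$ in $w$. Fix $T$, and evaluate at a point
where $\eta_e=0$ for all $e\in T$. Every other maximal forest omits an edge of $T$,
so its term vanishes. For $e\in S\setminus T$ we have $\eta_e=x_{C(T,e)}$ at this
point, by \eqref{cycle}. Hence $c_TR_T=1$, as claimed.

Insert \eqref{pf} into \eqref{flat}, and use in each term the coordinates attached to
$T$. We obtain the asserted sum, with
$$
 \phi_{T,s}(x)=\int\Phi_s\,\prod_{r}\frac{d^2w_r}{y}\,
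 \prod_{e\in T}\frac{d^2\eta_e}{y\,\eta_e}.
$$
Only the regular function $\Phi_s$ now depends on $x$ and $s$, and its support in the
integration variables is bounded, locally uniformly in $x$. In lattice coordinates
each singular factor is $da\,db/(a+b\tau)$. The function $1/(a+b\tau)$ is holomorphic
in $\tau$, and it and each of its $\tau$-derivatives are bounded, locally uniformly
in $\tau$, by a multiple of the locally integrable function $(a^2+b^2)^{-1/2}$.
Differentiation under the integral sign shows that $\phi_{T,s}$ is regular.
\end{proof}

\begin{lem}\label{gauss}
Let $R$ be a simple denominator, let $d=\deg R+\sum_{e\in E}(n_e+1)$, and put
$$
 D_R=\sum_{|\alpha|=d}\frac1{\alpha!}
 \left(\int_{\C^E}\frac{\mu_1(\xi)\,\xi^\alpha}{R(\xi)}\,d\xi\right)\pa_x^\alpha .
$$
Let $B\subset\C^E$ be a closed ball centered at $0$, of radius $\rho>0$. There is a
constant $C$ such that for all $\phi\in C^{d+1}(B)$ and $\epsilon>0$,
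$$
 \left|\int_B\mu_\epsilon(x)\,\frac{\phi(x)}{R(x)}\,dx-(D_R\phi)(0)\right|
 \leq C\sqrt\epsilon\,\|\phi\|_{C^{d+1}(B)}.
$$
\end{lem}

\begin{proof}
The factors of $R$ are part of a linear coordinate system, and $1/|z|$ is locally
integrable on $\C$. So $|\xi|^m\mu_1(\xi)/R(\xi)$ is integrable for every $m\geq0$,
and $D_R$ is well defined. Under $x=\sqrt\epsilon\,\xi$ we have
\begin{equation}\label{scale}
 \frac{\mu_\epsilon(x)}{R(x)}\,dx=\epsilon^{-d/2}\,\frac{\mu_1(\xi)}{R(\xi)}\,d\xi.
\end{equation}

Expand $\phi$ by Taylor's formula into monomials $x^\alpha\bar x^\beta$ with
$|\alpha|+|\beta|\leq d$ and a remainder $O(\|\phi\|_{C^{d+1}}|x|^{d+1})$. By
\eqref{scale}, the remainder contributes $O(\sqrt\epsilon\,\|\phi\|_{C^{d+1}})$.

The rotation $x\mapsto e^{i\theta}x$ preserves $B$ and multiplies
$\mu_\epsilon\,x^\alpha\bar x^\beta/R$ by $e^{i(|\alpha|-|\beta|-d)\theta}$. So a
monomial contributes only if $|\alpha|-|\beta|=d$, which forces $|\alpha|=d$ and
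$\beta=0$. For such a monomial, \eqref{scale} gives
$$
 \int_B\frac{\mu_\epsilon\,x^\alpha}{R}\,dx
 =\int_{|\xi|\leq\rho/\sqrt\epsilon}\frac{\mu_1\,\xi^\alpha}{R}\,d\xi
 =\int_{\C^E}\frac{\mu_1\,\xi^\alpha}{R}\,d\xi+O(\sqrt\epsilon),
$$
because $1\leq\sqrt\epsilon\,|\xi|/\rho$ on the omitted region. Multiplying by the
Taylor coefficient $\pa_x^\alpha\phi(0)/\alpha!$ and summing over $\alpha$ completes
the proof.
\end{proof}

\end{document}
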